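# UNIVERSALITY OF THE MONODROMY OF MATRIX PAINLEVÉ–VI TRANSCENDENTS WITH NILPOTENT RESIDUES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the isomonodromy deformations of a Fuchsian system with four poles whose three finite residues have square zero. For $2\times2$ matrices this is the Painlevé VI equation of Dubrovin and Mazzocco. We prove that, for matrices of arbitrary size, its analytic continuation contains the action of every braid group on tuples of matrices and, up to finite index, the action of every mapping class group on local systems. So the classification of its algebraic solutions contains the same problem for any genus and any number of poles. We also construct a transcendental solution with finite branching at all the critical points, and a solution whose branches no algorithm can recognize.

## INTRODUCTION

The subject of this paper is the isomonodromy deformation of the system

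$$\frac{dY}{dz}=\left(\frac{A_0}{z}+\frac{A_x}{z-x}+\frac{A_1}{z-1}\right)Y,\qquad A_0^2=A_x^2=A_1^2=0,\tag{$S_R$}$$

where the residues are $R\times R$ matrices. Its monodromy matrices form a *square-zero triple*:

$$(M_j-1)^2=0,\qquad j=1,2,3.\tag{0.1}$$

A branch of a solution is labelled by the conjugacy class of such a triple. Analytic continuation in $x$ is an action on these classes of the free group

$$F=\pi_1(\overline{\mathbb C}\setminus\{0,1,\infty\}),$$

and the algebraic solutions correspond to its finite orbits.

For $R=2$ the deformation is governed by the equation PVI$\mu$. Dubrovin and Mazzocco [DM] proved that, for $2\mu\notin\mathbb Z$, it has five algebraic solutions up to symmetries. The general Painlevé VI equation was treated by Lisovyy and Tykhyy [LT]. The same question arises for rank $r$ connections with $n$ poles on a curve of genus $g$, where $F$ is replaced by the pure mapping class group $\mathrm{Mod}_{g,n}$ (see the survey [Li]). For rank two on the sphere see [LLL] and [BM]. Landesman and Litt [LL] proved that, for $r<\sqrt{g+1}$, finite orbits come only from finite groups. In rank three, the fixed points with monodromy in $PU(2,1)$ are studied in [BLM].

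These problems are usually regarded as a hierarchy, with four poles at the bottom. Our aim is to show that the hierarchy collapses once the size of the matrices is free, and that it collapses onto the special system $(S_R)$.

**Universality Theorem.**

*i) Let $d\ge3$. There is an explicit injective map $\Phi$ from the conjugacy classes of $d$-tuples in $GL_r(\mathbb C)$ to the conjugacy classes of square-zero triples of size at most $6dr$. It sends each orbit of the braid group $B_d$ bijectively onto an orbit of $F$.*

*ii) Let $2g-2+n>0$. There are a subgroup $F'\subset F$ of finite index and a homomorphism $F'\to\mathrm{Mod}_{g,n}$ with image of finite index with the following property. For every $r$, the isomorphism classes of rank $r$ local systems on a surface of genus $g$ with $n$ punctures inject $F'$-equivariantly into the classes of square-zero triples of size at most $c_{g,n}r$.*

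*In both cases an irreducible object goes to a triple generating a group whose Zariski closure is connected, semisimple and irreducible.*

The last assertion shows that the resulting triples are neither direct sums nor induced representations.

The theorem is proved in the first part of the paper. We pass from $d$ matrices to three (Section 1.2), then to three involutions (Section 1.3), and then to a square-zero triple (Section 1.4). Arbitrary genus is treated in Section 1.5.

In the second part we apply the theorem to algebraic solutions (Section 2.1) and show that two features of the case $R=2$ are lost. The classification in [DM] starts from the finiteness of the branching at $x=0,1,\infty$, and this local condition turns out to force algebraicity (see also [Iw]). In Section 2.2 we show that it fails to do so for some $R\le180$. In Section 2.3 we construct a solution for which it is undecidable whether a given triple labels one of its branches.

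The proofs are elementary, apart from the quoted properties of the middle convolution. We do not classify the algebraic solutions for any $R>2$. In particular, we leave open whether, for fixed $R$, they form finitely many families apart from those of Picard type.

**Remark 0.1.** Several ingredients are known. Section 1.3 is a matrix form of the quartic transformation of Painlevé VI (see [MV]). Section 1.4 uses Katz's middle convolution [Ka] in the form of [DR]; for reflections it is the correspondence of [DM, Section 1.4] (see also [Bo]). Section 2.2 is modelled on the Kodaira–Parshin construction, and related failures of Burnside-type statements for surface groups appear in [KS] and [MP]. Undecidability of the Hurwitz equivalence of long tuples is due to Liberman and Teicher [LiTe]. Curves in Hurwitz spaces were used in [De]. Universality statements of Belyi type for a single curve are proved in [DDH] and [Bu]. The new point is that the *whole* action of a braid group or, virtually, of a mapping class group is realized by moving one pole.

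## 1. REDUCTION OF THE BRAID AND MAPPING CLASS GROUP ACTIONS TO SQUARE-ZERO TRIPLES

### 1.1. Monodromy data and analytic continuation.

A *$d$-tuple* is a sequence $N=(N_1,\dots,N_d)$ of invertible operators on a finite-dimensional complex space, that is, a representation of a free group. We write $N\sim N'$ for simultaneous conjugacy. The braid group $B_d$ acts on the right by

$$\beta_j:(N_j,N_{j+1})\mapsto(N_{j+1},\,N_{j+1}N_jN_{j+1}^{-1}),\tag{1.1}$$

the other entries being unchanged. The inverse move is

$$\beta_j^{-1}:(N_j,N_{j+1})\mapsto(N_j^{-1}N_{j+1}N_j,\,N_j).\tag{1.2}$$

The square $\beta_j^2$ conjugates these two entries by $N_{j+1}N_j$.

For $d=3$ put

$$b_0=\beta_1^2,\qquad b_1=\beta_2^2,\qquad b_\infty=(b_0b_1)^{-1}.$$

The braids $b_0,b_1$ freely generate a group which we identify with $F$; the $b_i$ are the loops around the critical points. The pure braid group $P_3$ is the product of $F$ and the centre of $B_3$, and the centre acts trivially on conjugacy classes (see [Bir] and [DM, Section 1.2.3]).

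We consider solutions up to birational gauge transformations, and we allow logarithmic connections on non-trivial bundles. Deligne's extension attaches to any triple (0.1) such a connection, with square-zero residues at $0,x,1$. So a *solution* of $(S_R)$ will mean an $F$-orbit of classes of square-zero triples, and its *branches* are the points of the orbit. The relation with algebraicity is the following result.

**Theorem (Cousin [Cou, Corollary B]).** *Consider a logarithmic connection on the sphere with at least four poles and with semisimple monodromy. The class of the monodromy has a finite orbit under the pure mapping class group if and only if, up to a birational gauge transformation, the germ of the universal isomonodromy deformation is algebraizable.*

We will use the fact that $B_d$ has two generators. Put

$$\varrho=\beta_1^{-1}\beta_2^{-1}\cdots\beta_{d-1}^{-1}.$$

**Lemma 1.1.** *The braids $\beta_1$ and $\varrho$ generate $B_d$, and*

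$$N^\varrho\sim(N_2,\dots,N_d,N_1).$$

Proof. The braid relations give $\beta_{j+1}=\varrho\beta_j\varrho^{-1}$ for $j\le d-2$. By (1.2),

$$N^\varrho=(N_1^{-1}N_2N_1,\dots,N_1^{-1}N_dN_1,N_1),$$

and it remains to conjugate by $N_1$. QED

We therefore have a surjective homomorphism

$$\varphi:F\to B_d,\qquad \varphi(b_0)=\beta_1,\quad\varphi(b_1)=\varrho.\tag{1.3}$$

### 1.2. From $d$ matrices to three matrices.

Let $d\ge3$ and $\omega=\sqrt{-1}$, and let $N$ act on a space $V$. We call the summands of $V^d$ *blocks*, and define four operators on $V^d$:

- $D=\mathrm{diag}(N_1,\dots,N_d)$;
- $C$ sends the block $j$ identically to the block $j+1$ modulo $d$;
- $B$ exchanges the blocks $1$ and $2$, multiplies the block $3$ by $\omega$, and fixes the others;
- $A=CB^{-1}$.

The operator $A$ is the identity on the block $2$ and permutes the other $d-1$ blocks cyclically. Only $D$ depends on $N$. Put

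$$T(N)=(D,B,A).$$

**Lemma 1.2.** *For every $\gamma\in F$ one has $T(N)^\gamma\sim T(N^{\varphi(\gamma)})$.*

Proof. It suffices to check the two generators. Since $AB=C$,

$$T(N)^{b_1}=(D,\,CBC^{-1},\,CAC^{-1})\sim(C^{-1}DC,\,B,\,A).$$

Here $C^{-1}DC=\mathrm{diag}(N_2,\dots,N_d,N_1)$, so Lemma 1.1 gives the claim for $b_1$.

Next,

$$T(N)^{b_0}=(BDB^{-1},\ BDBD^{-1}B^{-1},\ A).$$

On the blocks $j\ge3$ the operator $B$ is scalar, so the first two entries are unchanged there. Let $s$ be the exchange of the blocks $1$ and $2$, and let $X=N_2N_1^{-1}$. On these two blocks the first two entries are

$$\mathrm{diag}(N_2,N_1),\qquad \mathrm{diag}(X,X^{-1})\,s.$$

Conjugate the triple by $\mathrm{diag}(1,X,1,\dots,1)$, which commutes with $A$. The two entries become

$$\mathrm{diag}(N_2,\,N_2N_1N_2^{-1}),\qquad s.$$

The resulting triple is $T(N^{\beta_1})$. QED

The factor $\omega$ is needed for the next statement.

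**Lemma 1.3.** *If $T(N)\sim T(N')$, then $N\sim N'$. The invariant subspaces of $T(N)$ are the spaces $U^d$, where $U\subset V$ is invariant under $N$. In particular, the composition factors of $T(N)$ are the triples $T(N'')$, where $N''$ runs over the composition factors of $N$.*

Proof. The operator $(1-B^2)/2$ is the projector onto the block $3$. Together with $C=AB$ it generates the algebra $\mathrm{Mat}_d(\mathbb C)\otimes1$ on $V^d=\mathbb C^d\otimes V$. So a subspace invariant under $A$ and $B$ has the form $U^d$, and an intertwiner for $A$ and $B$ has the form $1\otimes h$. Compatibility with $D$ says that $U$ is invariant under $N$, respectively that $h$ intertwines $N$ and $N'$. QED

We will also need three normalized traces, which do not depend on $N$:

$$\frac{\mathrm{Tr}\,(ABD)^{-1}}{\dim V^d}=0,\qquad
\frac{\mathrm{Tr}\,B}{\dim V^d}=\frac{d-3+\omega}{d},\qquad
\frac{\mathrm{Tr}\,A}{\dim V^d}=\frac1d.\tag{1.4}$$

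The first vanishes because $ABD=CD$ moves every block. The three numbers are distinct.

### 1.3. From three matrices to three involutions.

Let

$$G=\langle s_1,s_2,s_3\mid s_1^2=s_2^2=s_3^2=1\rangle.$$

Let $G_0$ be the kernel of the homomorphism sending $s_1,s_2,s_3$ to the three non-trivial elements of $(\mathbb Z/2)^2$. Put $s_0=1$, $y_0=s_1s_2s_3$ and $y_j=s_jy_0s_j$. Explicitly,

$$y_1=s_2s_3s_1,\qquad y_2=s_2s_1s_2s_3s_2,\qquad y_3=s_3s_1s_2,$$

and

$$y_3y_2y_1=s_3s_2s_1=y_0^{-1}.\tag{1.5}$$

**Lemma 1.4.** *The elements $y_1,y_2,y_3$ freely generate $G_0$. The substitutions (1.1) applied to $(s_1,s_2,s_3)$ induce the same substitutions on $(y_1,y_2,y_3)$.*

Proof. The Schreier generators of $G_0$ for the transversal $s_0,\dots,s_3$ are the products $s_is_js_k$ with $\{i,j,k\}=\{1,2,3\}$. These are $y_0,y_1,y_3$ and their inverses. By (1.5), $y_1,y_2,y_3$ generate $G_0$.

The group $G_0$ has no torsion, so it is free by Kurosh's theorem. Its Euler characteristic is $4\cdot(-\frac12)=-2$, so its rank is three. Hence any three generators form a basis.

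The substitution $s_1\mapsto s_2$, $s_2\mapsto s_2s_1s_2$ fixes $s_1s_2$ and $s_3$. So it fixes $y_3$, and it sends $y_1$ to $y_2$. The substitution $s_2\mapsto s_3$, $s_3\mapsto s_3s_2s_3$ fixes $y_1$ and sends $y_2$ to $y_3$. Both fix the product (1.5), and this determines the image of the remaining generator. QED

Regard a triple $M$ as the representation $y_j\mapsto M_j$ of $G_0$. Let $I(M)$ be the triple of involutions by which $s_1,s_2,s_3$ act in the induced representation of $G$. The substitutions of Lemma 1.4 are automorphisms of $G$ preserving $G_0$, and induction commutes with such automorphisms. Therefore

$$I(M)^\beta\sim I(M^\beta),\qquad\beta\in B_3.\tag{1.6}$$

**Lemma 1.5.** *If $I(T(N))\sim I(T(N'))$, then $N\sim N'$. If $N$ is irreducible, so is $I(T(N))$. For any $N$, the triple $I(T(N))$ has no one-dimensional composition factor.*

Proof. Write $M=T(N)$ and $M'=T(N')$. Let $M^{(k)}$ be the representation $y\mapsto M(s_kys_k)$ of $G_0$. The restriction of $I(M)$ to $G_0$ is $\bigoplus_{k=0}^3M^{(k)}$.

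We claim that $M^{(k)}$ and $M'^{(l)}$ have no common composition factor when $k\ne l$. Twisting both by $s_l$, we may assume $l=0$ and $k\neq0$. By Lemma 1.3, we may also assume that $M$ and $M'$ are irreducible.

The element $s_ky_js_k$ is conjugate in $G_0$ to $y_m$, where $s_m\equiv s_ks_j$ modulo $G_0$. Thus $s_1$ exchanges the classes of $y_2$ and $y_3$, $s_2$ those of $y_0$ and $y_2$, and $s_3$ those of $y_0$ and $y_3$. An isomorphism $M^{(k)}\simeq M'$ would then make two of the numbers (1.4) equal. This proves the claim.

By the claim, an isomorphism $I(M)\simeq I(M')$ maps the summand $M$ onto the summand $M'$, and Lemma 1.3 gives $N\sim N'$.

If $N$ is irreducible, the four summands $M^{(k)}$ are irreducible and pairwise non-isomorphic. The group $G$ permutes them transitively, so $I(M)$ is irreducible.

Finally, induction is exact. So the composition factors of $I(T(N))$ are the triples $I(T(N''))$ with $N''$ irreducible, and these have dimension at least $4d$. QED

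### 1.4. From involutions to square-zero triples.

We recall the middle convolution from [DR, Section 2]. Let $S=(S_1,S_2,S_3)$ be a triple acting on $W$, and let $\lambda\ne0$. Let $E_k$ be the operator on $W^3$ which differs from the identity only in its $k$-th block row, this row being

$$\big(\lambda(S_1-1),\dots,\lambda(S_{k-1}-1),\ \lambda S_k,\ S_{k+1}-1,\dots,S_3-1\big).$$

The subspaces

$$\mathcal K=\bigoplus_k\ker(S_k-1),\qquad\mathcal L=\bigcap_k\ker(E_k-1)$$

are invariant, and $MC_\lambda(S)$ is the triple induced by the $E_k$ on $W^3/(\mathcal K+\mathcal L)$.

**Theorem (Katz; Dettweiler–Reiter [DR, Theorem 2.4]).** *The operation $MC_\lambda$ commutes with the action of the braid group on conjugacy classes. If $S$ has no one-dimensional subrepresentation or quotient, then $MC_{\lambda'}MC_\lambda(S)\sim MC_{\lambda'\lambda}(S)$. If, moreover, $S$ is irreducible, so is $MC_\lambda(S)$.*

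The braid action of [DR] becomes (1.1) when the order of the entries is reversed. We understand that this reversal is made before and after the convolution.

Under the same hypothesis $MC_1(S)\sim S$. Indeed, for $\lambda=1$ the map $(w_k)\mapsto\sum_k(S_k-1)w_k$ is a surjective intertwiner with kernel $\mathcal L\supset\mathcal K$.

**Lemma 1.6.** *If the $S_k$ are involutions, then $MC_{-1}(S)$ is a square-zero triple of size at most $\sum_k\mathrm{rank}(S_k-1)$.*

Proof. The image of $E_k-1$ lies in the $k$-th summand of $W^3$. On that summand $E_k-1$ acts as $-(S_k+1)$, whose image is $\ker(S_k-1)$. So the image of $(E_k-1)^2$ lies in $\mathcal K$. The bound is the dimension of $W^3/\mathcal K$. QED

We now define

$$\Phi(N)=MC_{-1}\big(I(T(N))\big).\tag{1.7}$$

The lemmas above give part i) of the Universality Theorem.

**Theorem 1.1.** *For a $d$-tuple $N$ in $GL_r(\mathbb C)$ with $d\ge3$, the triple $\Phi(N)$ is square-zero and has size at most $6dr$. The map $\Phi$ is injective on conjugacy classes, and*

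$$\Phi(N)^\gamma\sim\Phi(N^{\varphi(\gamma)}),\qquad\gamma\in F.\tag{1.8}$$

*Hence $\Phi$ maps each $B_d$-orbit bijectively onto an $F$-orbit. If $N$ is irreducible, the Zariski closure of the group generated by $\Phi(N)$ is connected, semisimple and irreducible.*

Proof. Each involution of $I(T(N))$ exchanges in pairs four summands of dimension $dr$. So $\mathrm{rank}(S_k-1)=2dr$, and Lemma 1.6 gives the first assertion.

Formula (1.8) follows from Lemma 1.2, from (1.6), and from the compatibility of the convolution with braids.

By Lemma 1.5, the triple $I(T(N))$ has no one-dimensional subrepresentation or quotient. Therefore $MC_{-1}(\Phi(N))\sim I(T(N))$, and this determines the class of $N$, again by Lemma 1.5. The assertion about orbits follows because $\varphi$ is onto.

If $N$ is irreducible, so are $I(T(N))$ and $\Phi(N)$. The Zariski closure is generated by connected unipotent subgroups. So it is connected and has no non-trivial characters. It is reductive because it is irreducible, and hence it is semisimple. QED

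**Remark 1.1.** Apart from the factor $\omega$, the operators $A$ and $B$ are the monodromy of a polynomial $P$ of degree $d$ with two finite critical values, one of them simple. The triple $T(N)$ describes the direct image under $P$ of a local system singular at the roots of $P(\zeta)=t$. The surjectivity of $\varphi$ says that these roots run through all braids as $t$ moves. The proofs do not use this interpretation.

### 1.5. Surfaces of arbitrary genus.

Fix $g,n$ with $2g-2+n>0$. A *marked covering* over distinct points $u_1,\dots,u_d\in\mathbb C$, with $d\geq3$, consists of the following data:

1) a connected compact curve $\mathcal C$ of genus $g$ and a map $f:\mathcal C\to\overline{\mathbb C}$ of some degree $m$, ramified only over $u_3,\dots,u_d,\infty$;

2) distinct points $p_1,\dots,p_n$ lying over $u_3,\dots,u_d,\infty$;

3) a point $c_1$ over $u_1$ and a point $c_2$ over $u_2$;

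4) a rank one local system $L$ on $\mathcal C\setminus\{c_1,c_2\}$ with monodromy in $\{\pm1\}$, equal to $-1$ around $c_1$ and $c_2$.

For a local system $V$ of rank $r$ on $\mathcal C\setminus\{p_1,\dots,p_n\}$, let $\Psi(V)$ be the $d$-tuple of monodromy matrices of $f_*(V\otimes L)$ on $\mathbb C\setminus\{u_1,\dots,u_d\}$. Its size is $mr$.

**Lemma 1.7.** *The map $\Psi$ is injective on isomorphism classes and preserves irreducibility.*

Proof. The stalk of $f_*(V\otimes L)$ is the sum of the stalks of $V\otimes L$ on the $m$ sheets. The monodromy around $u_1$ is $-1$ on the sheet through $c_1$ and $1$ on the others. Since $\mathcal C$ is connected, the monodromy permutes the sheets transitively. So the projector onto each sheet is given by an element of the group algebra which does not depend on $V$.

Hence invariant subspaces and intertwiners respect the sheets. They come from subsystems and morphisms of the systems $V\otimes L$ on the complement of $f^{-1}\{u_1,\dots,u_d,\infty\}$. Tensor again by $L$. The fundamental group of this complement maps onto that of $\mathcal C\setminus\{p_1,\dots,p_n\}$, so we obtain subsystems and morphisms of the systems $V$. QED

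**Lemma 1.8.** *For a suitable marked covering there are a subgroup $\Gamma\subset P_d$ of finite index and a homomorphism $\psi:\Gamma\to\mathrm{Mod}_{g,n}$ with image of finite index such that*

$$\Psi(V)^\beta\sim\Psi(V^{\psi(\beta)}),\qquad\beta\in\Gamma.$$

Proof. For fixed $d$ and $m$, the isomorphism classes of marked coverings form a finite unramified covering of the configuration space of $u_1,\dots,u_d$. Let $\mathcal H$ be a connected component. Its fundamental group $\Gamma$ has finite index in $P_d$.

A connected covering with a marked unramified point has no non-trivial automorphisms, so $\mathcal H$ carries a universal family of maps $f$. By the Riemann existence theorem, $\mathcal H$ and this family are algebraic. We obtain a morphism from $\mathcal H$ to the moduli stack $\mathcal M_{g,n}$. Let $\psi$ be the induced map of fundamental groups.

Transport of local systems in this family commutes with tensor products and with $f_*$. A loop in $\mathcal H$ returns $L$ to itself up to isomorphism. This gives the stated formula.

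It remains to choose $\mathcal H$. Every pointed curve occurs in some marked covering. Indeed, take any non-constant $f$, and include its finite critical values and the finite values $f(p_j)$ among $u_3,\dots,u_d$. Then choose $u_1,u_2,c_1,c_2$, and take $L$ from a double covering branched at $c_1$ and $c_2$.

There are only countably many spaces $\mathcal H$, so one of them dominates $\mathcal M_{g,n}$. For this one, $\psi$ has image of finite index. To see this, pass to finite unramified coverings so that the target is a smooth variety. Over a dense Zariski open subset, a dominant morphism is a topological fibre bundle whose fibres have finitely many components. The fundamental group of that subset maps onto that of the target. QED

We arrive at part ii) of the Universality Theorem.

**Theorem 1.2.** *Take the marked covering of Lemma 1.8 and put $F'=\varphi^{-1}(\Gamma)$. Then $F'$ has finite index in $F$, and $\psi\varphi(F')$ has finite index in $\mathrm{Mod}_{g,n}$. The map $\Phi\Psi$ is injective and $F'$-equivariant, and its values on rank $r$ local systems are square-zero triples of size at most $6dmr$. For irreducible $V$, the Zariski closure of the group generated by $\Phi\Psi(V)$ is connected, semisimple and irreducible.*

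Proof. Since $\varphi$ is onto, $F'$ has finite index and $\varphi(F')=\Gamma$. The rest follows from Theorem 1.1 and Lemmas 1.7 and 1.8. QED

## 2. GLOBAL STRUCTURE OF THE SOLUTIONS OF $(S_R)$

### 2.1. Algebraic solutions.

Finiteness of an orbit can be tested on a subgroup of finite index. So Theorems 1.1 and 1.2, together with Cousin's theorem, give the following.

**Corollary 2.1.** *Let $N$ be an irreducible $d$-tuple, $d\geq 3$. The solution of $(S_R)$ through $\Phi(N)$ is algebraic if and only if the isomonodromy deformation with $d+1$ poles defined by $N$ is algebraic. Its number of branches is the length of the $B_d$-orbit of the class of $N$.*

*An irreducible local system $V$ on a surface of type $(g,n)$ has a finite $\mathrm{Mod}_{g,n}$-orbit if and only if the solution through $\Phi\Psi(V)$ is algebraic.*

Since $\Phi$ and $\Psi$ are injective, a list of the irreducible algebraic solutions of all the systems $(S_R)$ would contain the corresponding list for every genus, every number of poles and every rank.

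### 2.2. Finite branching at the critical points.

**Definition.** A solution is *locally finite* if, for some $k\ge1$, the loops $b_0^k,b_1^k,b_\infty^k$ fix every one of its branches.

A solution with finitely many branches is locally finite. For PVI$\mu$ with $2\mu\notin\mathbb Z$, the arguments of [DM, Lemma 1.12 and Theorem 1.6] use only this local condition, and so they prove the converse.

**Lemma 2.1.** *Let $\mathcal C$ be a closed surface of genus two and let $u\in\mathcal C$. There is an irreducible $SU(2)$ local system $V$ on $\mathcal C\setminus\{u\}$, with monodromy of order four at $u$, whose orbit under pushing $u$ along the loops of $\mathcal C$ is infinite.*

Proof. Take a non-separating simple loop through $u$, and an annular neighbourhood of it with boundary curves $a',a''$. These curves cut $\mathcal C\setminus\{u\}$ into a pair of pants and a torus with two holes.

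Identify $SU(2)$ with the unit quaternions, and put $q=e^{\mathbf i\theta}$ with $\theta/\pi$ irrational. On the pair of pants take the local system with boundary monodromies $q$ along $a'$, $\mathbf j$ around $u$, and $(q\mathbf j)^{-1}$ along $a''$. On the other piece take a local system with boundary monodromies $q^{-1}$ and $q\mathbf j$. It exists because every element of $SU(2)$ is a commutator. Both systems have non-abelian monodromy in $SU(2)$, so both are irreducible. Glue them to obtain $V$.

Pushing $u$ along the loop is the product of opposite Dehn twists about $a'$ and $a''$. Its $k$-th power leaves the two pieces unchanged and multiplies the gluing map along $a'$ by $q^{\pm k}$. By Schur's lemma, an isomorphism of the result with $V$ is scalar on each piece. So it exists only if $q^k$ is scalar, that is, only if $k=0$. QED

**Lemma 2.2.** *There is an irreducible triple $N$ in $U(10)$ with infinite orbit such that $\beta_1^{10}$ and $\beta_2^{10}$ fix every class in its $B_3$-orbit.*

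Proof. Let $\mathcal C$ be the compact curve $w^5=z(z-1)$. The map $f=z$ is a cyclic covering of degree five, totally ramified over $0,1,\infty$, so $\mathcal C$ has genus two. Choose $u$ over a point $x\neq0,1,\infty$, and take $V$ from Lemma 2.1. Let $N$ be the monodromy triple of $f_*V$ on $\mathbb C\setminus\{0,x,1\}$.

The pull-back $f^*f_*V$ is the sum of the five translates of $V$ by the deck group. They are irreducible, and they are pairwise non-isomorphic because they are singular at different points. So $N$ is irreducible, and it determines $V$ up to five possibilities.

The loops of $F$ which lift to closed loops at $u$ form a normal subgroup of index five. It maps onto $\pi_1(\mathcal C,u)$ and acts on $f_*V$ by pushing $u$. Hence the orbit of $N$ is infinite.

A conjugate of $b_i^5$ lifts to a loop which goes once around a ramification point. This loop is contractible in $\mathcal C$, and $V$ has no singularity at that point. So every such conjugate fixes the class of $N$.

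Finally, modulo the centre, every conjugate of $\beta_1^2$ or $\beta_2^2$ in $B_3$ is conjugate in $F$ to one of $b_0,b_1,b_\infty$. These are the three cusps of $F=\Gamma(2)$ in $B_3/\mathrm{centre}=PSL_2(\mathbb Z)$. QED

**Theorem 2.1.** *For some $R\le180$, the system $(S_R)$ has a locally finite solution with irreducible monodromy and with infinitely many branches.*

Proof. Apply Theorem 1.1, with $d=3$ and $r=10$, to the triple of Lemma 2.2. For $d=3$,

$$\varphi(b_0)=\beta_1,\qquad\varphi(b_1)=\varrho,\qquad\varphi(b_\infty)=\beta_2.$$

By Lemma 1.1, $\varrho^3$ acts trivially on classes. So the definition is satisfied with $k=30$. QED

### 2.3. The problem of recognizing the branches.

We adapt the idea of [LiTe] to tuples of matrices considered up to conjugation. We use the Novikov–Boone theorem and Mihailova's fibre product; for both see [LS, Chapter IV].

Let $Q_0$ be a finitely presented group with unsolvable word problem. Write

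$$Q=Q_0*\langle y\rangle=\langle x_1,\dots,x_l\mid\mathcal R\rangle,\qquad x_l=y,$$

with $\mathcal R$ finite. Realize the free group on $x_1,\dots,x_l$ as a subgroup $\Lambda$ of finite index in $SL_2(\mathbb Z)$. Let $K\neq1$ be the kernel of $\Lambda\to Q$. The group

$$H=\{(a,b)\in\Lambda\times\Lambda:\ ab^{-1}\in K\}\subset SL_4(\mathbb Z)$$

is generated by the elements $(x_j,x_j)$ and $(v,1)$, $v\in\mathcal R$. Call them $h_1,\dots,h_e$. For a word $w$ in the generators of $Q_0$, put

$$h(w)=(wyw^{-1},\,y),\qquad N(w)=\big(h_1,\dots,h_e,\ h(w),\ h(w)^{-1}\big).$$

**Lemma 2.3.** *The classes of $N(w)$ and $N(1)$ lie in the same $B_{e+2}$-orbit if and only if $w=1$ in $Q_0$.*

Proof. By (1.1) and (1.2), three consecutive entries $(h,a,a^{-1})$ can be transformed into either of

$$(a,\,a^{-1},\,h),\qquad(h^{-1}ah,\ h^{-1}a^{-1}h,\ h).$$

Using these moves and their inverses, we can conjugate the last pair of $N(1)$ by any element of $H$ without changing the other entries. If $w=1$ in $Q_0$, then $(w,1)\in H$, and conjugation by it produces $N(w)$.

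Suppose now that $w\ne1$ in $Q_0$. Then $wyw^{-1}\ne y$ in $Q$, so the entries of $N(w)$ generate a group $H_w$ strictly containing $H$. Braids do not change the group generated by a tuple. It is therefore enough to exclude an equality $gHg^{-1}=H_w$ with $g\in GL_4(\mathbb C)$.

For both groups, $\mathbb C^4$ is the sum of two irreducible planes. The planes are non-isomorphic, because $K\times1$ acts trivially on only one of them. So $g$ preserves or exchanges them. Both groups project onto $\Lambda$ in each factor, and hence $g$ normalizes $\Lambda\times\Lambda$.

The lattice $\Lambda$ has finite index in its normalizer in $PGL_2(\mathbb C)$. So some power $g^k$, $k\ge1$, acts on $\Lambda\times\Lambda$ as an inner automorphism. The group $H'=g^kHg^{-k}$ strictly contains $H$, since $gHg^{-1}$ does. But $K$ is normal in $\Lambda$, so

$$H'\cap(\Lambda\times1)=K\times1=H\cap(\Lambda\times1).$$

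Since $H$ already projects onto the second factor, this forces $H'=H$, a contradiction. QED

**Theorem 2.2.** *There is a solution of some system $(S_R)$ for which no algorithm decides whether a given square-zero triple with entries in $\mathbb Q(\sqrt{-1})$ labels one of its branches.*

Proof. Take the solution through $\Phi(N(1))$. By (1.7), the triple $\Phi(N(w))$ is computed from $w$ by linear algebra over $\mathbb Q(\sqrt{-1})$. By Theorem 1.1 and Lemma 2.3, it labels a branch of this solution if and only if $w=1$ in $Q_0$. Such an algorithm would therefore solve the word problem in $Q_0$. QED
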